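\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sup}{\operatorname{Sup}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent{\em #1.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Suprema and internal algorithms of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach spaces, computability, internal algorithms, finite types}

\begin{abstract}
Normann proved that every total, externally computable function from a computable metric space to a computable Banach space is generated by a short list of internal schemes. We replace his accumulation operator by a supremum over the unit interval, and prove that the resulting schemes generate, up to restriction, exactly the externally computable partial functionals of all finite types over $\N$, $\R$ and computable Banach spaces. In the case treated by Normann, neither operator is needed.

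The supremum must accept partial operands: we show that no finite list of total computable functionals can take its place. With two further operators, the characterization holds at all finite types over arbitrary computable metric spaces.
\end{abstract}
\maketitle

\section{Introduction}
This paper continues Normann's study \cite{N11,Nexp} of internal algorithms in analysis. A function is \emph{externally computable} if a machine transforms names of arguments into names of values. It is \emph{internally computable} if it is generated from the operations of the spaces themselves by single-valued schemes that do not refer to names. The main theorem of \cite{N11}, Theorem 3.16, says that the two notions agree for total functions from a computable metric space to a computable Banach space. The schemes are composition, primitive recursion, $\mu$-recursion, definition by cases, modified limits and accumulation. The motivation for that theorem comes from hierarchies of functionals of finite type, and our aim is to extend it to these hierarchies.

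For functions between metric spaces, there are other characterizations due to Brattka \cite{Br} and to Tucker and Zucker \cite{TZ}; they use many-valued operations. At higher types, the closest results use domains of partial objects and least fixed points. Normann \cite{N00} proved that every computable total functional over $\N$ has a representative definable in PCF. Escard\'o \cite{Es} proved that Real PCF with Plotkin's quantifier $\exists$ is universal, and Normann \cite{N02} showed that at the type $(\R\to\R)\to\R$ a total maximum functional suffices for the total computable objects. Our schemes have no fixed point operator, and their variables range over the spaces of total functionals themselves.

In Section \ref{S2} we extend Normann's schemes to finite types by adding application. We prove that they are then incomplete, and remain so after adding any family of total computable functionals of bounded type level. In particular, the ordinary maximum over $[0,1]$ is not enough.

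In Section \ref{S3} we allow a supremum over $[0,1]$ to be applied to a partial function, provided that the missing values cannot affect the result. Our main result, Theorem \ref{main}, is that this one operator is enough:
\begin{quote}\em
At all finite types over $\N$, $\R$ and computable Banach spaces, a partial functional is externally computable if and only if it has an extension generated by Normann's schemes and application, with the supremum in place of accumulation.
\end{quote}
Arbitrary computable metric spaces may also occur, as arguments of vector-valued functions, if we admit limits in them. Along the way we show that Theorem 3.16 of \cite{N11} holds with the accumulation operator simply deleted, and for partial functions with arbitrary domains (Corollary \ref{ground}).

In Section \ref{S4} we turn to functionals with values in metric spaces, the subject of the question that closes \cite{N11}, and we remove all restrictions on the types.

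\begin{rem}
Several ingredients have a history. Our supremum is a real-valued relative of Kleene's strong connectives and of Plotkin's parallel operators \cite{Pl}, and we use it to form Dedekind cuts, which are primitive in \cite{BT}. Theorem \ref{nobasis} is an analogue of Normann's theorem on nonobtainable functionals for Kleene computability \cite{N82}, and rests on Kreisel's representation of projective sets \cite{Kr}. Lemma \ref{dense} follows the density and separation method of Kleene, Kreisel and Berger \cite{Be}; for related density theorems see \cite{N09,Nexp}. Testing competing finite approximations on a dense set is an idea from \cite{N00}.
\end{rem}

\section{Can finitely many total functionals be enough?}\label{S2}
\subsection{Discussion}
We fix finitely many computable Banach spaces, among them $\R$, and finitely many further computable metric spaces, which we call \emph{plain}. As in \cite{N11}, all of them are complete. These spaces and $\N$ are the \emph{ground types}. Each has a metric $d$ and a dense sequence $(y_m)$; for $\R$ we use the dyadic rationals. A \emph{name} of a point is a function $\gamma\in\N^\N$ such that $(y_{\gamma(n)})$ converges to the point and is \emph{fast converging}, that is, $d(y_{\gamma(n)},y_{\gamma(n+1)})\le2^{-n}$.

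A \emph{type} has the form $(\sigma_1,\dots,\sigma_r\to V)$, where the $\sigma_i$ are types and $V$ is ground. For $r=0$ this is $V$, of \emph{height} $0$. Otherwise the height is one more than the largest height of a $\sigma_i$. The elements of a type are the total functions that have a continuous realizer on names, and a name of such a function is a code for a realizer. These are the usual function spaces of the categories of QCB spaces and of limit spaces \cite{Sch,BSS}.

A \emph{partial functional} is a partial map from a finite product of types to a ground type. It is \emph{externally computable}, or just \emph{computable}, if some machine, its realizer, maps every name of a point in its domain to a name of the value. Nothing is required on other inputs.

We use the following standard facts. Evaluation and currying are computable. Computable partial maps are sequentially continuous on their domains. Finally, $F_n\to F$ in a function space if and only if $F_{n_k}(z_k)\to F(z)$ whenever $n_k\to\infty$ and $z_k\to z$.

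A \emph{string} is a finite binary sequence. We write $x|n$ for the initial segment of $x$ of length $n$, and $[u]$ for the set of infinite binary extensions of the string $u$.

\subsection{Typed internal algorithms}
We recall three operators from \cite{N11}.
\begin{enumerate}[$-$]
\item For real-valued $t$, $Case(t,f,g)(a)$ is $f(a)$ if $t(a)<0$ and $g(a)$ if $t(a)>0$. If $t(a)=0$, it is the common value of $f(a)$ and $g(a)$, provided that there is one.
\item Given a sequence $(w_k)$ in a Banach space, let $w'_0=w_0$, and obtain $w'_{k+1}$ by moving from $w'_k$ towards $w_{k+1}$ through the distance $\min\{2^{-k},\|w_{k+1}-w'_k\|\}$. The \emph{modified limit} is $ml_k\,w_k=\lim_k w'_k$. On fast converging sequences it is the ordinary limit.
\item Given reals $f(i)\ge0$ and vectors $g(i)$ for $i\in\N$, let $n$ be least with $\sum_{i\le n}f(i)>1$. If $n$ exists, the \emph{accumulation} is $\sum_{i<n}f(i)g(i)+(1-\sum_{i<n}f(i))g(n)$.
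\end{enumerate}

\begin{defi}\label{internal}
The \emph{basic functions} are the projections to ground arguments, the successor and constants on $\N$, the real constant $1$, real subtraction, the dense sequences and metrics, and the sums, scalar multiplications and norms. The \emph{internally computable} partial functionals are generated from these by the following schemes, with parameters and dummy arguments of all types.
\begin{enumerate}[a)]
\item Composition and primitive recursion with ground values, $\mu$-recursion, $Case$, modified limits and accumulation.
\item Application. If $b$ is one of the arguments $a$, we may form, when the types match,
\[b(\lambda z_1.f_1(z_1,a),\dots,\lambda z_r.f_r(z_r,a)).\]
Each $z_i$ is a possibly empty list of variables. The value is defined when all the functions $\lambda z_i.f_i(z_i,a)$ are total.
\item The limit of a fast converging sequence in a plain space.
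\end{enumerate}
If in b) we also allow $b$ to be a constant from a family $\mathcal F$ of total functionals, we obtain the functionals that are \emph{internally computable in} $\mathcal F$.
\end{defi}

Part a) is Definition 3.15 of \cite{N11}. Part c) serves only to supply arguments to functions on a plain space. The next proof also shows that the total functions in b) belong to the appropriate types.

\begin{lem}\label{sound}
From a derivation of $f$, and indices for computable names of its constants, we can compute a realizer for $f$.
\end{lem}
\begin{proof}
We use induction on the derivation. Composition, the two recursions and c) are clear. $Case$, modified limits and accumulation are computable uniformly in realizers for their operands \cite[Lemmas 3.3, 3.5 and 3.14]{N11}. In b), currying turns a name of $a$ into a name of $\lambda z_i.f_i(z_i,a)$ whenever this function is total, and we then evaluate.
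\end{proof}

\subsection{The complexity of termination}
\begin{lem}\label{term}
Let $j\ge1$. Given a derivation of $f$ with arguments of height at most $j+2$, and indices for computable names of its constants, all of height at most $j$, we can compute an index for a $\Pi^1_{j+1}$ set $T_f$ such that a name of $a$ lies in $T_f$ if and only if $f(a)$ is defined.
\end{lem}
\begin{proof}
The relation ``$\alpha$ and $\beta$ name the same element'' is arithmetical at ground types. At a function type it says that the two realizers map related inputs to related outputs. Hence it is $\Pi^1_h$ at height $h\ge1$.

We define $T_f$ by recursion on the derivation. For the schemes in a) and c), $f(a)$ is defined if and only if a certain positive combination holds, formed with $\wedge$, $\vee$ and number quantifiers. Its constituents state that an operand is defined at an argument with a name supplied by Lemma \ref{sound}, or are arithmetical conditions on the names of the values. So these schemes preserve $\Pi^1_{j+1}$ effectively.

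A variable bound in an application has height at most $j$. Thus the condition in b), which says that every $\beta$ either fails to be a name or satisfies $(\beta,\alpha)\in T_{f_i}$, is also $\Pi^1_{j+1}$.
\end{proof}

Let $Z_1=\N^\N$ and $Z_{j+1}=\N^\N\times(Z_j\to\N)$. The largest height of a factor of $Z_j$ is $j$. By the Kleene--Kreisel density theorem, or by Lemma \ref{dense} below, there is a computable sequence $(z_i)$ in $Z_j$ such that each point is the limit of a sequence of its terms. For a computable total relation $R$ it follows that
\begin{equation}\label{kreisel}
\forall z\in Z_j\,\exists n\,R(\alpha,z,n)\iff\exists\xi\in(Z_j\to\N)\,\forall i\,R(\alpha,z_i,\xi(z_i)).
\end{equation}
From left to right we take the least $n$, and from right to left we use continuity. Every $\Pi^1_j$ relation of $\alpha\in\N^\N$ has the form on the left. For $j=1$ this is Kleene's normal form, and the induction step consists in negating the right hand side and prefixing a universal quantifier over $\N^\N$.

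\subsection{A family of functionals}
\begin{thm}\label{nobasis}
For each $j\ge1$ there is a total computable functional, of a type built from $\N$ alone, that is not internally computable in the family of all total computable functionals of height at most $j$.
\end{thm}
\begin{proof}
Let $P\subseteq\N$ be $\Sigma^1_{j+1}$ but not $\Pi^1_{j+1}$. We may write
\[m\in P\iff\exists x\in2^\N\,Q(m,x),\qquad Q(m,x)\iff\forall z\in Z_j\,\exists n\,R(m,x,z,n),\]
with $R$ computable. For a string $u$, let $e_{m,u}(z)$ be the least $n<|u|$ such that $R(m,u0^\omega,z,n)$, and $|u|$ if there is none. If $Q(m,x)$, let $e_{m,x}(z)$ be the least $n$ such that $R(m,x,z,n)$. Put $\gamma_N=0^N10^\omega$ and $\gamma_\infty=0^\omega$.

For $F$ of type $((Z_j\to\N),\N^\N\to\N)$, which has height $j+2$, let $\Phi_m(F)=1$ if there is an $N\in\N$ such that
\begin{equation}\label{differ}
F(e_{m,u},\gamma_N)\ne F(e_{m,u},\gamma_\infty)\quad\text{for all strings $u$ of length $N$.}
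\end{equation}
Otherwise let $\Phi_m(F)=0$.

\claim{Claim 1} If $m\in P$, then $\Phi_m$ is computable.

From $x$ and $\gamma_N$ we can compute $e_{m,x|N}$, provided that $N<\infty$ or $Q(m,x)$; here $x|\infty=x$. So, given a name of $F$, one algorithm decides on all these inputs whether $F(e_{m,x|N},\gamma_N)=F(e_{m,x|N},\gamma_\infty)$. It answers yes when $Q(m,x)$ and $N=\infty$. We can therefore find a string $v$ such that it answers yes after reading no more than $v$ and $0^{|v|}$. Then \eqref{differ} fails for all $N\ge|v|$, and we check the remaining $N$ directly.

\medskip
Let $F_{m,N}(\xi,\gamma)=1$ if $\gamma(N)=1$ and there is a string $u$ of length $N$ with $\xi(z_i)=e_{m,u}(z_i)$ for all $i\le N$. Otherwise let the value be $0$. These functionals are uniformly computable. We have $\Phi_m(F_{m,N})=1$, while $\Phi_m(0)=0$.

\claim{Claim 2} If $m\notin P$, then $F_{m,N}\to0$ as $N\to\infty$.

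If not, there are $N_k\to\infty$, $\xi_k\to\xi$ and strings $u_k$ of length $N_k$ such that $\xi_k(z_i)=e_{m,u_k}(z_i)$ for $i\le N_k$. We may assume that $u_k0^\omega$ converges to some $x$. Fix $i$. For large $k$ we have $e_{m,u_k}(z_i)=\xi(z_i)<N_k$, so $R(m,u_k0^\omega,z_i,\xi(z_i))$. By continuity $R(m,x,z_i,\xi(z_i))$. Now \eqref{kreisel} gives $Q(m,x)$, a contradiction.

\medskip
Suppose that the theorem fails. By the two claims and Lemma \ref{sound}, $m\in P$ if and only if there are a derivation and finitely many indices such that
\begin{enumerate}[$-$]
\item the indices give names of total functionals of height at most $j$, and
\item with these constants, the derived functional has the value $0$ at $0$ and the value $1$ at every $F_{m,N}$.
\end{enumerate}
By Lemma \ref{term} and the first paragraph of its proof, this is a $\Pi^1_{j+1}$ condition on $m$. This contradicts the choice of $P$.
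\end{proof}

\section{Internal algorithms with suprema}\label{S3}
\subsection{Discussion}
Application requires its operands to be defined everywhere. This is a universal condition, and it is the reason for the bound in Lemma \ref{term}. A supremum may instead be determined by a single point. For instance, a function with values in $[0,1]$ that takes the value $1$ has supremum $1$, wherever else it may be undefined.

\begin{defi}\label{supdef}
Let $g$ be a partial real function on $[0,1]$ with nonempty domain, and let $h$ be a total continuous real function on $[0,1]$. Let
\[s=\sup\{\min\{g(x),h(x)\}\mid x\in\dom g\}.\]
We put $\Sup(g,h)=s$ if $h(x)\le s$ for all $x\notin\dom g$. In all other cases $\Sup(g,h)$ is undefined.

A partial functional is \emph{definable} if it is a restriction of one generated as in Definition \ref{internal}, with accumulation replaced by the scheme
\[f(a)=\Sup(\lambda x.g(x,a),\lambda x.h(x,a)).\]
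\end{defi}

In other words, $\Sup(g,h)$ is $\sup_x\min\{g(x),h(x)\}$, provided that all total extensions of $g$, continuous or not, give the same result. In each of our schemes, extending the operands extends the result. Hence the definable functionals are themselves closed under the schemes. A total functional is definable only if it is itself generated.

\begin{obs}\label{balls}
Let $f$ be a partial map from a computable metric space $Z$ to a ground type. From a realizer for $f$ and $k\in\N$ we can enumerate pairs $(B,y_m)$ such that $d(f(z),y_m)\le2^{-k}$ for $z\in B\cap\dom f$ and the sets $B$ cover $\dom f$. Here $B$ is an open ball with dyadic radius at most $1$, centered on the dense sequence $(z_i)$ of $Z$.
\end{obs}
Indeed, consider the sequences $(i_0,\dots,i_l)$ with $d(z_{i_t},z_{i_{t+1}})<2^{-t}$ on which the realizer produces entry number $k+1$ of its output. If this entry is $m$, we list $(B(z_{i_l},2^{-l}),y_m)$. Every point of the ball has a name beginning with the given sequence.

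\begin{lem}\label{supsound}
Every definable functional is computable.
\end{lem}
\begin{proof}
By Lemma \ref{sound} we need only compute $s=\Sup(g,h)$ from realizers for $g$ and $h$. Let $c$ be rational. By Observation \ref{balls} we can enumerate open sets $U_g,L_g\subseteq[0,1]$ whose intersections with $\dom g$ are $\{g>c\}$ and $\{g<c\}$. Then
\[s>c\iff U_g\cap\{h>c\}\ne\emptyset,\qquad s<c\iff L_g\cup\{h<c\}=[0,1]\]
whenever $s\neq c$. In both equivalences we use that $h(x)\le s$ outside $\dom g$. The conditions on the right are semidecidable, the second by compactness. They yield correct and arbitrarily good lower and upper bounds for $s$.
\end{proof}

\subsection{Partial functions on ground types}
In this subsection we use neither $\Sup$ nor accumulation.

All partial recursive functions on $\N$ are definable, as are the inclusion of $\N$ in $\R$ and the functions $\min$ and $\max$ on $\R^2$. We write $\cl t=\min\{1,\max\{0,t\}\}$. The number $2^{-k}$ is the modified limit of the sequence that is $0$ up to index $k+1$ and $2$ afterwards. So every computable sequence of dyadic rationals is definable. A series with definable terms $v_n$ such that $\|v_n\|\le2^{-n}$ has a definable sum. Using $Case$ we define the test $[t>q]$, which is $1$ if $t>q$, is $0$ if $t<q$, and is undefined if $t=q$.

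\begin{lem}\label{recip}
The function $1/s$ is definable on $(0,1]$.
\end{lem}
\begin{proof}
Let $L(n,k)=(n+k+1)2^{n+1}$ and
\[\rho(s,n)=ml_k\sum_{i<L(n,k)}(1-s)^i.\]
If $s\ge2^{-n-1}$, the sums increase to $1/s$ with error at most $2^{-k}$, so $\rho(s,n)=1/s$.

For $c\in\{1,\frac34\}$, let $N_c(s)$ be the least $n$ with $[s>c2^{-n}]=1$, found by $\mu$-recursion. This search terminates when the number
\[d_c(s)=\inf_n|s-c2^{-n}|=ml_k\min_{n\le k}|s-c2^{-n}|\]
is positive. The larger of $d_1(s)$ and $d_{3/4}(s)$ is always positive. Using $Case$, we return $\rho(s,N_c(s))$ for the $c$ with the larger $d_c(s)$. In case of a tie, both branches have the value $1/s$.
\end{proof}

\begin{lem}\label{first}
Let $Z$ be a computable metric space with dense sequence $(z_i)$, and let $f$ be a computable partial map from $Z$ to $\N$ or to one of the Banach spaces. Let $\zeta$ be a partial map from a product of types to $Z$ such that $(i,a)\mapsto\cl{d(\zeta(a),z_i)}$ is definable. Then $f\circ\zeta$ is definable.
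\end{lem}
\begin{proof}
Suppose first that $f$ is vector-valued. Given $k$, list the pairs $(B(z_{i_n},r_n),y_{m_n})$ of Observation \ref{balls} for the precision $2^{-k-1}$, padding the list with empty balls. Compute positive dyadic numbers $c_n$ with $c_n(1+\|y_{m_n}\|)\le2^{-n-1}$. Put
\[\varphi_n(a)=c_n\bigl\langle r_n-\cl{d(\zeta(a),z_{i_n})}\bigr\rangle,\qquad
f_k(a)=\frac{\sum_n\varphi_n(a)y_{m_n}}{\sum_n\varphi_n(a)}.\]
If $\zeta(a)\in\dom f$, the denominator lies in $(0,1]$. So $f_k(a)$ is definable, uniformly in $k$, by Lemma \ref{recip}. It is an average of vectors within $2^{-k-1}$ of $f(\zeta(a))$. Hence $f(\zeta(a))=ml_k\,f_k(a)$.

If $f$ has values in $\N$, we first define its value as a real $t$, and then search for the least $n$ with $[n+\frac12>t]=1$.
\end{proof}

Taking for $Z$ a product of ground types with the maximum metric, we obtain the following strengthening of \cite[Theorem 3.16]{N11}.

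\begin{cor}\label{ground}
Every computable partial function from a product of ground types to $\N$ or to a Banach space has an extension generated from the basic functions by composition, primitive recursion, $\mu$-recursion, $Case$ and modified limits.
\end{cor}

We identify $2^\N$ with the middle third Cantor set $C\subseteq\R$; this is computable in both directions. By the corollary, all computable partial maps from $C^k\times\N^l$ to $C$ or to $\N$ are definable. So is every computable partial map from $C$ to a plain space: the entries of a name of the value are computable functions of the argument, and we apply scheme c).

\subsection{Quantifiers over the Cantor set}
\begin{lem}\label{par}
The definable functionals with values in $[0,1]$ are closed under the following operations, with parameters.
\begin{enumerate}[\em a)]
\item From $B$, form the number $s\in[0,1]$ such that $B(q)=1$ for $0\le q<s$ and $B(q)=0$ for $s<q\le1$, if there is one.
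\item Form $f_0\wedge f_1$. This is the minimum if both values are defined, and it is $0$ if at least one of them is $0$.
\item Form $\sup_{y\in C}f(y)$, taken to be defined if $f$ is total on $C$ or takes the value $1$ on $C$. Likewise form $\inf_{y\in C}f(y)$, with $0$ in place of $1$.
\end{enumerate}
\end{lem}
\begin{proof}
a) We have $s=\Sup(B,\lambda q.q)$.

b) Let $g(x)$ be $1-f_0$ for $x<\frac12$ and $1-f_1$ for $x>\frac12$. Then $f_0\wedge f_1$ is a restriction of $1-\Sup(g,\lambda x.|2x-1|)$.

c) Mark in each gap of $C$ the point two fifths of the way across. Let $r$ fix $C$ and send each unmarked point of a gap to the endpoint on the same side of the mark. This is a computable partial map from $[0,1]$ to $C$, since its digits are found by successive comparisons with marks. Define $r'$ in the same way, using three fifths. Every point of $[0,1]$ is in the domain of $r$ or of $r'$. Let
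\[B(q)=\Sup\bigl(\lambda x.\,[f(r(x))>q]\wedge[f(r'(x))>q],\ \lambda x.1\bigr),\]
and let $s$ be the required supremum. If $q<s$, the first operand is $1$ at some point of $C$, so $B(q)=1$. If $s<q\le1$, then $f$ is total on $C$ and the first operand is $0$ everywhere, so $B(q)=0$. Now apply a). For the infimum, consider $1-f$.
\end{proof}

From now on $\sup$ and $\inf$ have this meaning. We let $y\in C$ code the position of its first $1$, with $0^\omega$ coding $\infty$. In this way we also have suprema and infima over $\N\cup\{\infty\}$.

\subsection{Dense sets of names}
\begin{defi}
Every ground type is a \emph{Banach type}. If $\sigma_1,\dots,\sigma_r$ are Banach types, then so is $(\sigma_1,\dots,\sigma_r\to V)$, provided that $V$ is a Banach space, or that $V=\N$ and no $\sigma_i$ is a plain space.
\end{defi}
In particular, all finite types over $\N$, $\R$ and the Banach spaces are Banach types.

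It is shown in \cite[Section 2]{N11} that we cannot in general decide whether three closed balls in a Banach space meet. In the next proof we avoid that question by using two sizes of each ball.

\begin{lem}\label{dense}
Let $Z$ be a finite product of Banach types. There are a set $D\subseteq C$, containing $u0^\omega$ for every string $u$, and a computable map $\delta:D\to Z$, such that from any name of $z\in Z$ we can compute an $x\in D$ with $\delta(x)=z$.
\end{lem}
\begin{proof}
The empty product is trivial. A \emph{cell system} on a space $Z$ has a decidable set of \emph{tokens} $t$, sets $A_t\subseteq A_t^+\subseteq Z$, and a decidable symmetric relation of \emph{conflict} between tokens. A finite set $p$ of tokens is \emph{consistent} if no two of its members conflict. We write $A_p=\bigcap_{t\in p}A_t$ and $A_p^+=\bigcap_{t\in p}A^+_t$. We require the following.
\begin{enumerate}[i)]
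\item From conflicting tokens $t,t'$ we can compute a \emph{separator} $Z\to[0,1]$ that is $1$ on $A_t$ and $0$ on $A_{t'}$.
\item From a consistent $p$ we can compute a point of $A_p^+$.
\item A fixed algorithm turns each name of $z$ into a sequence of tokens $t$ with $z\in A_t$. We call its outputs \emph{strong names} of $z$. A \emph{weak name} of $z$ is a strong name preceded by finitely many tokens $t$ with $z\in A_t^+$. A second algorithm computes $z$ from any weak name of $z$.
\end{enumerate}
By i), every finite part of a strong name is consistent.

\claim{Claim 1} Every ground type has a cell system.

A token $b$ consists of a center $y$ from the dense sequence and a radius $\varepsilon=2^{-k}$ with $k\ge2$. The sets $A_b$ and $A_b^+$ are the closed balls about $y$ of radii $\varepsilon$ and $3\varepsilon$. By approximating distances we choose a decidable symmetric relation such that conflict implies $d(y,y')>\varepsilon+\varepsilon'$, and absence of conflict implies $d(y,y')\le3\max\{\varepsilon,\varepsilon'\}$. A separator is
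\[z\mapsto\bigl\langle(d(z,y')-\varepsilon')/(d(y,y')-\varepsilon-\varepsilon')\bigr\rangle.\]
For ii) take the center of a token of least radius, or $y_0$ if $p$ is empty. For iii) list balls that contain $z$ and have radii tending to $0$. For $\N$ all the balls are singletons, and we use their characteristic functions as separators.

\medskip
Cell systems pass to binary products: take the disjoint union of the tokens, with conflicts only within a factor, and interleave strong names.

\claim{Claim 2} If $Z$ has a cell system and $V$ is a Banach space, then $Z\to V$ has a cell system.

The tokens are the pairs $(p,b)$, where $p$ is a consistent set of tokens of $Z$ and $b$ is a token of $V$. Let
\[A_{(p,b)}=\{F\mid F(A_p^+)\subseteq A_b\},\qquad A^+_{(p,b)}=\{F\mid F(A_p)\subseteq A_b^+\}.\]
Two tokens $(p,b)$ and $(p',b')$ conflict if $p\cup p'$ is consistent and $b$ conflicts with $b'$. In that case, compute $z\in A^+_{p\cup p'}$ and apply the separator for $b,b'$ to $F(z)$. This proves i).

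For ii), let $(p_1,b_1),\dots,(p_n,b_n)$ be consistent, with centers $v_i$ and radii $\varepsilon_1\le\dots\le\varepsilon_n$. Whenever $p_j\cup p_i$ is inconsistent, choose a separator that is $1$ on $A_{p_j}$ and $0$ on $A_{p_i}$. Let $\chi_j$ be the product of these separators over all such $i$, and put
\[F(z)=\sum_j\chi_j(z)\prod_{l<j}(1-\chi_l(z))\,v_j.\]
Let $z\in A_{p_i}$. Then $\chi_i(z)=1$, so $F(z)$ is a convex combination of those $v_j$ with $j\le i$ for which $p_j\cup p_i$ is consistent. For such $j$, the tokens $b_j$ and $b_i$ do not conflict, so $\|v_j-v_i\|\le3\varepsilon_i$. Hence $F(z)\in A^+_{b_i}$.

For iii), a name of $F$ gives an algorithm that turns weak names of $z$ into strong names of $F(z)$. List $(p,b)$ whenever this algorithm prints $b$ after reading no more than a finite sequence whose set of terms is the consistent set $p$. Every $z\in A^+_p$ has a weak name beginning with that sequence, so $F\in A_{(p,b)}$. This list is our strong name of $F$. Conversely, suppose we have a weak name of $F$ and a name of $z$. We compute a strong name of $z$. We then search the weak name of $F$ for a token $(p,b)$, with radius as small as we wish, such that all of $p$ occurs in the strong name of $z$. The search succeeds, and $F(z)\in A_b^+$ for any token found. By currying we obtain a name of $F$.

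\claim{Claim 3} Every Banach type with values in $\N$ has a cell system.

If all separators on $Z$ are $\{0,1\}$-valued, the proof of Claim 2 works for $V=\N$: the function constructed for ii) has values in $\N$, and the new separators are again $\{0,1\}$-valued. This covers the types built from $\N$ alone. A functional with values in $\N$ does not depend on an argument $a$ that is a vector or a vector-valued function, since it is continuous along the segment from $0$ to $a$. Deleting such arguments, we see by induction that each Banach type with values in $\N$ is computably isomorphic to a type built from $\N$ alone.

\medskip
So the given $Z$ has a cell system. By ii) and iii), each finite sequence of tokens with a consistent set of terms extends effectively to a computable weak name. Enumerate these extensions as $\alpha_1,\alpha_2,\dots$. For $x=1^{n_0}01^{n_1}0\cdots$, put $i_0=1$ and
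\[i_{k+1}=\begin{cases}n_k&\text{if $n_k>0$ and $\alpha_{n_k}|k=\alpha_{i_k}|k$,}\\ i_k&\text{otherwise.}\end{cases}\]
Let $\gamma_x$ be the sequence with $\gamma_x|k=\alpha_{i_k}|k$ for all $k$. Let $D$ consist of the $x$ for which $\gamma_x$ is a weak name, and let $\delta(x)$ be the point that it names. If $x=u0^\omega$, then $\gamma_x$ is one of the $\alpha_i$, so $x\in D$. Given a strong name $\gamma$, we can compute numbers $n_k>0$ with $\alpha_{n_k}|(k+1)=\gamma|(k+1)$, and then $\gamma_x=\gamma$.
\end{proof}

\subsection{The completeness theorem}
\begin{thm}\label{main}
Let $\Phi$ be a partial functional with arguments of Banach types and values in $\N$ or in a Banach space. Then $\Phi$ is externally computable if and only if it is definable.
\end{thm}
\begin{proof}
One direction is Lemma \ref{supsound}. For the other we use induction on the largest height of an argument. Height $0$ is Corollary \ref{ground}.

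In the induction step it suffices to treat functionals with values in $\{0,1\}$. Indeed, for a general computable $\Phi$, the partial functional
\[(q,m,a)\mapsto[\cl{d(\Phi(a),y_m)}>q]\]
is computable and has only ground arguments in addition to $a$. If it is definable, then so is $\cl{d(\Phi(a),y_m)}$ by Lemma \ref{par} a), and so is $\Phi$ by Lemma \ref{first} with $f$ the identity.

So let $\Phi$ have values in $\{0,1\}$. Write its argument as $a=(a_1,\dots,a_r)$ with $a_i:Z_i\to V_i$, where $V_i$ is ground and $Z_i$ is a possibly empty product. Take $\delta_i:D_i\to Z_i$ from Lemma \ref{dense}. Let the numbers $e\in\N$ code the triples $(i,m,k)\in\{1,\dots,r\}\times\N^2$ bijectively. Put
\[D=\{1^e0x\mid e\in\N,\ x\in D_i\},\qquad G_a(1^e0x)=2^k\,d(a_i(\delta_i(x)),y_m).\]
Then $D$ contains all sequences $u0^\omega$, and $G_a$ is continuous on $D$.

The functional $(x,a)\mapsto G_a(x)$ is definable. To see this, uncurry each component of $\delta_i$. We get either a computable partial map from $C$ to a plain space, or a computable partial functional covered by the induction hypothesis. So $a_i(\delta_i(x))$ is definable by application, and the decoding of $1^e0x$ is definable by Corollary \ref{ground}.

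Let $O_a=\{x\in D\mid G_a(x)<1\}$. Call a string $u$ \emph{good} if $G_a<1$ on $D\cap[u]$, and \emph{safe} if $G_a\le3$ on $D\cap[u]$. A \emph{description} of $a$ is a sequence of safe strings such that each point of $O_a$ extends one of them. By continuity, all sufficiently long initial segments of a point of $O_a$ are good.

From a description we can compute $a$. Given $z\in Z_i$ and $k$, we compute $x$ with $\delta_i(x)=z$, and search for an $m$ such that $1^e0x$ extends a listed string, where $e$ codes $(i,m,k)$. There is such an $m$, and any such $m$ satisfies $d(a_i(z),y_m)\le3\cdot2^{-k}$.

Hence some machine computes $\Phi(a)$ from any description of $a\in\dom\Phi$. For $b\in\{0,1\}$, a \emph{$b$-test} is the set of terms of a nonempty finite sequence of strings on which this machine outputs $b$ without reading further. If there are no $b$-tests for some $b$, then $\Phi$ is constant on its domain and we are done. Otherwise let $(P^b_n)_{n\in\N}$ be a computable enumeration of the $b$-tests. These enumerations do not depend on $a$.

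From now on $a\in\dom\Phi$. We call the value $\Phi(a)$ \emph{right} and the other value \emph{wrong}.

\claim{Claim 1} If $b$ is wrong, then every $P^b_n$ contains a string that is not safe.

Otherwise the corresponding finite sequence, followed by a list of all good strings, would be a description of $a$ on which the machine outputs $b$.

\claim{Claim 2} If $b$ is right, then some $P^b_n$ consists of good strings. Moreover, for every choice of strings $u_n\in P^b_n$ there is an $x\in O_a$ such that each initial segment of $x$ is extended by some $u_n$.

For the first part, run the machine on a list of all good strings. If the second part fails, then the good strings that are not extended by any $u_n$ also form a description of $a$. So some $P^b_n$ consists of such strings. But $u_n\in P_n^b$, and $u_n$ extends itself.

\medskip
We will check the tests at the points of finite support. Let $(v_j)$ enumerate all strings, and put $g(u,j)=G_a(uv_j0^\omega)$. The following function $H$ tells us how long to go on checking. For $s,j\in\N$ let
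\begin{align*}
S^b(n,j)&=\bigl\langle3-\max\{g(u,i)\mid u\in P^b_n,\ i<j\}\bigr\rangle,\\
H(s,j)&=\min_{b\in\{0,1\}}\ \max_{n\le s}\ S^b(n,j),
\end{align*}
where $\max\emptyset=0$. Then $H$ is definable, with $a$ as a parameter, and nonincreasing in $j$. If $u$ is not safe, then $g(u,j)>3$ for some $j$, by continuity. So, by Claim 1, for each $s$ we have $H(s,j)=0$ for all large $j$. We put $H(s,\infty)=0$. The extended function is still definable, since it equals $\inf_{i\le\infty}H(s,\min\{i,j\})$, computed from the original $H$. We leave $H$ undefined for $s=\infty$.

Let $\pi$ range over $\prod_nP_n^b$, which is a computable image of $C$. For $s,j\le\infty$ and $x\in C$ we define a point $p^b(s,\pi,x,j)\in C$ in two cases.
\begin{enumerate}[(1)]
\item If $s$ and $j$ are finite, it is $\pi(n)v_j0^\omega$, where $n$ is the least number $\le s$ for which the common initial segment of $\pi(n)$ and $x$ is longest.
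\item If $s=\infty$ and each initial segment of $x$ is extended by some $\pi(n)$, it is $x$.
\end{enumerate}
This partial map is computable in the codes, and hence definable. To find its first $l$ digits, we run two searches in parallel. One verifies that $s$ and $j$ are finite and then uses (1). The other looks for an $n\le s$ such that $\pi(n)$ extends $x|l$, and then returns $x|l$, which is correct in both cases. On the domain, at least one search succeeds.

By Lemma \ref{par}, the following is definable as a partial functional of $a$ and of a code for $s\le\infty$:
\[\theta^b(s)=\sup_\pi\ \inf_{x\in C}\ \sup_{j\le\infty}\ \Bigl(\bigl\langle G_a(p^b(s,\pi,x,j))-1\bigr\rangle\wedge H(s,j)\Bigr).\]

\claim{Claim 3} If $b$ is wrong, then $\theta^b(s)=1$ for all large finite $s$. If $b$ is right, then $\theta^b$ is total on $\N\cup\{\infty\}$ and $\lim_{s\to\infty}\theta^b(s)=\theta^b(\infty)=0$.

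Let $s$ be finite. For finite $j$ both operands of $\wedge$ are defined, and for $j=\infty$ the second is $0$. So $\theta^b(s)$ is defined for both values of $b$.

Let $b$ be wrong. By Claim 2 there is an $s_0$ such that $P^{1-b}_{s_0}$ consists of good strings, and then $S^{1-b}(s_0,j)=1$ for all $j$. For each $n$, let $j_n$ be least such that $g(u,j_n)\ge2$ for some $u\in P_n^b$, and let $\pi(n)$ be such a $u$. By minimality $S^b(n,j_n)=1$. So $H(s,j_n)=1$ whenever $s$ is finite and $s\ge\max\{s_0,n\}$. Now fix a finite $s\ge s_0$. For any $x$, let $n\le s$ be selected as in (1). At $j=j_n$ both operands of $\wedge$ are $1$. Hence $\theta^b(s)=1$.

Let $b$ be right and $s=\infty$. For each $\pi$, Claim 2 gives an $x\in O_a$ to which (2) applies. For this $x$ the first operand of $\wedge$ is $0$ for every $j$. So the infimum is defined and equal to $0$ for every $\pi$, and $\theta^b(\infty)=0$. Finally, $\theta^b$ is continuous in the code for $s$ by Lemma \ref{supsound}, so $\theta^b(s)\to0$. This proves the claim.

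\medskip
For $t\in\N$ let $E^b(t)=\sup_{s\le\infty}\theta^b(t+s)$. By Claim 3 this is always defined. It is constantly $1$ if $b$ is wrong, and it tends to $0$ if $b$ is right. Therefore the definable real number
\[\sum_{t\in\N}2^{-t}\bigl(E^0(t)-E^1(t)\bigr)\]
is positive if $\Phi(a)=1$ and negative if $\Phi(a)=0$. One use of $Case$ now defines $\Phi$.
\end{proof}

\section{Epilogue}\label{S4}
At the end of \cite{N11}, Normann asks for operators on general metric spaces that are natural in analysis and generate all externally computable total functions. We propose the operator given by Cantor's intersection theorem.

\begin{defi}
Let $Y$ be a ground type, and let $(r_m)$ be nonnegative reals with infimum $0$. If the closed balls with centers $y_m$ and radii $r_m$ have a common point, the \emph{intersection operator} returns this point.
\end{defi}

The operator is computable, since we can search for small radii. Any functional $\Phi$ with values in $Y$ is obtained by applying it to $r_m=d(\Phi(a),y_m)$. This gives the following.

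\begin{cor}
With the intersection operator added, Corollary \ref{ground} and Theorem \ref{main} also hold for values in an arbitrary computable metric space.
\end{cor}

There remain the types that contain a space of functions \emph{into} a plain space. Here the convex combinations used for Lemma \ref{dense} are not available. One more operator lets us dispense with that lemma.

\begin{defi}
For partial real functions $g_0,g_1$ on $[0,1]$, continuous on their domains, let $Race(g_0,g_1)=b$ if $g_b(0)=0$ and $g_{1-b}$ takes the value $1$ at points arbitrarily close to $0$.
\end{defi}

This operator is also computable. We enumerate open sets $L_b$ that meet $\dom g_b$ in $\{g_b<1\}$, and wait until $0$ appears in one of them. Extending the operands again extends the result.

\begin{thm}
With the intersection operator and $Race$ added, a partial functional of any finite type over computable metric spaces is externally computable if and only if it is definable.
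\end{thm}
\begin{proof}
We follow the induction in the proof of Theorem \ref{main}. The intersection operator reduces the problem to real values, and hence to values in $\{0,1\}$. We now let $\delta_i(1^{n_0}01^{n_1}0\cdots)$ be the point of $Z_i$ with the name $(n_0,n_1,\dots)$, if there is one. The definability of $G_a$, the construction of the tests, and Claims 1 and 2 do not use that $D$ contains the sequences $u0^\omega$, so they remain valid.

Let $\pi$ range over the sequences of points $\pi(n)\in\bigcup_{u\in P^b_n}[u]$. These sequences form a computable image of $C$. For finite $s$ let $p^b(s,\pi,x)=\pi(n)$, where $n$ is the least number $\le s$ for which the common initial segment of $\pi(n)|s$ and $x$ is longest. Let $p^b(\infty,\pi,x)=x$ if $x$ is in the closure of the range of $\pi$. As before, $p^b$ is computable. Put
\[\theta^b(s)=\sup_\pi\ \inf_{x\in C}\ \bigl\langle G_a(p^b(s,\pi,x))-1\bigr\rangle.\]
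If $b$ is right, then $\theta^b(\infty)=0$ by Claim 2. If $b$ is wrong, Claim 1 lets us choose every $\pi(n)$ in $D$ with $G_a(\pi(n))>3$, so $\theta^b(s)=1$ for all finite $s$. The code for $\infty$ is the real number $0$, and it is a limit of codes for finite numbers. Hence $\Phi(a)=Race(\theta^0,\theta^1)$.
\end{proof}

\begin{rem}
By Theorem \ref{main}, $Race$ is not needed at Banach types. We do not know whether it is needed at the other types.
\end{rem}

\end{document}
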